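\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amscd}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pro}{{\mathbb P}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Lb}{{\mathcal L}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\tG}{{\tilde G}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\HSpin}{HSpin}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title[The forgetful map in integral $K$-theory]
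{The forgetful map in integral $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected linear algebraic group, $I$ the augmentation ideal of its representation ring, and $X$ a $G$-scheme. Forgetting the action gives a map $G(G,X)/IG(G,X)\to G(X)$ of Grothendieck groups of coherent sheaves. For reductive $G$, Merkurjev proved that this map is bijective if $\pi_1(G)$ is torsion-free, and Graham proved that it is always bijective after tensoring with $\Q$. For every $G$ we find the smallest integers which annihilate the kernel and the cokernel for all $X$. We also solve this problem for the higher $K$-theory of smooth projective varieties, and we evaluate the answers for all almost simple groups. For $\PGL(n)$ with $n\ge 3$, the optimal exponent is $n$ for the cokernel. For the kernel it is $n^3$ if $n$ is odd or divisible by $16$, and $n^3/2$ otherwise.
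\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a connected linear algebraic group and $X$ a scheme on which it acts. One would like to recover the Grothendieck group $G(X)$ of coherent sheaves from its equivariant analogue $G(G,X)$, which is often easier to compute. The latter is a module over the representation ring $R=R(G)$. If $I\subset R$ is the kernel of the rank map, then forgetting the action induces a homomorphism
$$
\phi_X: G(G,X)/IG(G,X)\to G(X).
$$
For reductive $G$, Merkurjev \cite{Mer:97} proved that $\phi_X$ is an isomorphism when $\pi_1(G)$ is torsion-free. Graham \cite[Theorem 1.1]{Gra:08} proved that $\phi_X\otimes\Q$ is an isomorphism with no condition on $\pi_1(G)$, and Krishna \cite{Kri:17} extended this rational statement to the higher $K$-groups of smooth projective varieties.

With integer coefficients, both injectivity and surjectivity can fail. For $\PGL(3)$ acting on $\Pro^2$, the cokernel is $(\Z/3)^2$ and the kernel is $(\Z/9)^2$ (Example \ref{x.pgl3}). For flag varieties these failures have been studied in connection with generic torsors. There the cokernel is governed by the indexes of Tits algebras (see \cite{Pan:94}, \cite{Mer:96}, \cite{GiZa:12}). The kernel is related to cohomological invariants of degree $3$, and is known to be nonzero in some cases (see \cite{MNZ:15}, \cite{BDZ:17}).

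In this paper we determine how large the exponents of the kernel and cokernel can be as $X$ varies. Let $L$ be the quotient of $G$ by its unipotent radical, and put $\pi_1(G)=\pi_1(L)$. Let $\tilde L$ be the product of the radical of $L$ and the simply connected cover $L^{sc}$ of its derived group. Then $\tG=G\times_L\tilde L$ is a central extension of $G$ by a finite diagonalizable group scheme $C$. Let $A$ be the character group of $C$, let $S=R(\tG)$, and let $J\subset S$ be the augmentation ideal. For $a\in A$, let $n_a$ be the greatest common divisor of the dimensions of the representations of $\tG$ on which $C$ acts by $a$. (For semisimple $G$ these are the maximal Tits indexes of \cite{Mer:96}.) Define
$$
c(G)=\lcm\{n_a : a\in A\},\qquad
e(G)=\frac{1}{|A|}\gcd\{\rk f : f\in S,\ fJ\subseteq IS\}.
$$
The ring $S/IS$ is a finitely generated abelian group, so both numbers are obtained from the root datum by a finite computation.

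\begin{thm}\label{t.main}
Let $G$ be a connected linear algebraic group.
\begin{enumerate}
\item[(a)] For every $G$-scheme $X$, the cokernel of $\phi_X$ is annihilated by $c(G)$ and the kernel is annihilated by $e(G)$.
\item[(b)] The cokernel has exponent exactly $c(G)$ for some smooth projective $G$-variety. The kernel has exponent exactly $e(G)$ for some smooth quasi-projective $G$-variety.
\item[(c)] We have $c(G)\mid e(G)\mid c(G)^3$. A prime $p$ divides these integers if and only if $\pi_1(G)$ has $p$-torsion.
\end{enumerate}
\end{thm}

Thus in Graham's theorem it is enough to invert the primes at which $\pi_1(G)$ has torsion. Each of these primes must be inverted to obtain either injectivity or surjectivity for all $X$.

For smooth projective varieties there is a bound for the kernel which is often smaller, and which holds in higher $K$-theory as well. Let $e'(G)$ be the least common multiple of $c(G)$ and the exponent of the torsion subgroup of $S/IS$. The next theorem is the optimal integral form of Krishna's result.

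\begin{thm}\label{t.proj}
Let $G$ be a connected linear algebraic group acting on a smooth projective variety $X$, and let $i\ge0$. The cokernel of
$$
K_i(G,X)/IK_i(G,X)\to K_i(X)
$$
is annihilated by $c(G)$, and the kernel is annihilated by $e'(G)$, which divides $c(G)^2$. Both exponents are attained for $i=0$ and a suitable $X$.
\end{thm}

If $G$ is semisimple and simply connected, then $c(G)=e'(G)=e(G)=1$. For the remaining almost simple groups the values are as follows. Here $v_p$ is the $p$-adic valuation.

\begin{thm}\label{t.table}
The numbers $c=c(G)$, $e'(G)$ and $e(G)$ are given by the table
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c}
G & c & e'(G) & e(G)\\ \hline
\SL(n)/\mu_m,\ n\ge3,\ m\mid n & \prod_{p\mid m}p^{v_p(n)} & c^2 & c^3/\delta\\
\SO(2l+1),\ l\ge1 & 2^l & c & c\\
\PSp(2l),\ l\ge3 & 2^{v_2(2l)} & c^2 & c^2\\
\SO(2l),\ l\ge4 & 2^{l-1} & c^2 & c^2\\
\HSpin(2l),\ l\ge4\ \mathrm{even} & 2^{v_2(2l)} & c^2 & c^2\\
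\PSO(2l),\ l\ge4 & 2^{l-1} & c^2 & 2^{v_2(2l)}c^2\\
E_6\ \mathrm{adjoint} & 27 & c^2 & c^3\\
E_7\ \mathrm{adjoint} & 8 & c^2 & c^2
\end{array}
$$
where $\delta=2^{v_2(n)}$ if $v_2(m)=1$; $\delta=2$ if $v_2(m)=2$ or $v_2(m)=v_2(n)=3$; and $\delta=1$ otherwise.
\end{thm}

Graham's proof passes through Chow groups by means of Riemann-Roch, which introduces denominators. We instead apply Merkurjev's theorem to $\tG$ and keep track of the action of $C$. The resulting grading by $A$ is familiar in the case of flag varieties (see \cite{Pan:94}, \cite{BDZ:17}). It reduces the upper bounds to a short argument about graded $S$-modules. The main point is that the bound for the kernel is attained by a variety, and not only by a module. To prove this, we impose the relations of a finite module on the tautological bundles of a product of Grassmannians. We then use the periodicity of Adams operations to show that the module survives (Proposition \ref{p.realize}).

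\medskip

{\em Conventions:} The ground field $k$ is algebraically closed, of any characteristic. Schemes are separated and of finite type over $k$, and linear algebraic groups are smooth. Unlike \cite{Gra:08}, we do not require actions to be locally linear, or schemes to embed in smooth schemes.

\section{Equivariant $K$-theory and central characters}\label{s.prelim}
This section expresses the forgetful map in terms of a graded module, and computes the Grothendieck rings of two kinds of bundles. We use the localization sequence, homotopy invariance, change of groups and the projective bundle theorem from \cite{Tho:87}. For smooth quasi-projective $X$ we identify the $K$-groups $G_i(\tG,X)$ of equivariant coherent sheaves with the $K$-groups $K_i(\tG,X)$ of equivariant vector bundles. We omit the subscript when $i=0$.

Let $T$ be a maximal torus of $\tG$; it contains $C$. The ring $S=R(\tilde L)$ is the ring of Weyl group invariants in $R(T)$. It is a polynomial ring over a Laurent polynomial ring, and $R(T)$ is a free $S$-module of finite rank \cite{Ste:75}. Let $\B$ be the flag variety of $\tG$, which is also that of $\tilde L$. The Euler characteristic $\chi:R(T)=K(\tG,\B)\to S$ is $S$-linear, and $\chi(1)=1$.

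The next proposition is due to Merkurjev (\cite{Mer:97}; see also \cite{Mer:05}) when $\tG$ is reductive and $X$ is quasi-projective. We explain why it holds in our setting.

\begin{prop}\label{p.merk}
Let $X$ be a $\tG$-scheme.
\begin{enumerate}
\item[(a)] The map $R(T)\otimes_S G_i(\tG,X)\to G_i(T,X)$ is an isomorphism.
\item[(b)] The map $G_i(\tG,X)/JG_i(\tG,X)\to G_i(X)$ is an isomorphism if $i=0$, or if $X$ is smooth and projective.
\end{enumerate}
\end{prop}

\begin{proof}
Identify $G_i(T,X)$ with $G_i(\tG,X\times\B)$, and let $\pi:X\times\B\to X$ be the projection. Merkurjev's result (a) for $\tilde L$ acting on $\B$ shows that the class of the diagonal of $\B\times\B$ is a sum $\sum a_j\boxtimes b_j$ with $a_j,b_j\in R(T)$. Hence $\xi=\sum a_j\,\pi^*\pi_*(b_j\xi)$ for all $\xi\in G_i(\tG,X\times\B)$. When $X$ is a point, this reads $a=\sum a_j\chi(b_ja)$. These two identities show that $\xi\mapsto\sum a_j\otimes\pi_*(b_j\xi)$ is inverse to the map in (a).

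Part (a) reduces (b) to the same statement for $T$. For smooth projective $X$ this is Merkurjev's result. For $i=0$, write $T=T'\times{\mathbb G}_m$ and let $T$ act on ${\mathbb A}^1$ by the second projection $u$. Localization for $X\times\{0\}\subset X\times{\mathbb A}^1$ gives $G(T,X)/(1-u)G(T,X)\simeq G(T',X)$, and we conclude by induction on $\dim T$.
\end{proof}

We say that a representation or a sheaf has degree $a\in A$ if $C$ acts on it by $a$. This makes $S=\bigoplus_a S_a$ a graded ring with $S_0=R$. Each $S_a$ is nonzero, because $a$ extends to a dominant character of $T$. For a graded $S$-module $M$, let
$$
\phi_M: M_0/IM_0\to M/JM
$$
be the map induced by inclusion.

If $X$ is a $G$-scheme, then $C$ acts trivially on $X$, so each $\tG$-equivariant coherent sheaf is canonically the sum of its homogeneous parts. Thus $M=G_i(\tG,X)$ is a graded $S$-module with $M_0=G_i(G,X)$. By Proposition \ref{p.merk}, {\em the maps in Theorems \ref{t.main} and \ref{t.proj} are the maps $\phi_M$ for these modules.}

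In the next two lemmas, $Y$ is a smooth quasi-projective $\tG$-variety. For $\xi\in K(\tG,Y)$ we write $\lambda_{-t}(\xi)=\sum_i\lambda^i(\xi)(-t)^i$. The first lemma is standard.

\begin{lemma}\label{l.grass}
Let $W$ be a representation of $\tG$ of dimension $2\rho$, and let $E$ be the tautological subbundle on $\Gr(\rho,W)$. Then $K(\tG,Y\times\Gr(\rho,W))$ is the universal $K(\tG,Y)$-algebra with a factorization $\lambda_{-t}(W)=\alpha(t)\beta(t)$ into polynomials of degree at most $\rho$ and constant term $1$. Here $\alpha(t)=\lambda_{-t}(E)$.
\end{lemma}

\begin{proof}
Let $Q$ be the universal algebra. It maps to $K=K(\tG,Y\times\Gr(\rho,W))$. Let $Q'$ be the universal $Q$-algebra over which $\alpha$ and $\beta$ each split into $\rho$ factors $1-u_it$. Then $Q'$ is free of rank $(\rho!)^2$ over $Q$, and it is also the universal splitting algebra of $\lambda_{-t}(W)$ over $K(\tG,Y)$. The product of $Y$ with the variety of complete flags in $W$ is a tower of projective bundles over $Y$, and also over $Y\times\Gr(\rho,W)$. Its Grothendieck ring is therefore both $Q'$ and $K\otimes_QQ'$. By faithful flatness, $Q\to K$ is an isomorphism.
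\end{proof}

\begin{lemma}\label{l.isom}
Let $E$ and $F$ be equivariant vector bundles of the same rank on $Y$. Then $K(\tG,\Isom(E,F))$ is the quotient of $K(\tG,Y)$ by the ideal $\mathfrak a$ generated by the elements $\lambda^i(E)-\lambda^i(F)$.
\end{lemma}

\begin{proof}
By transposition, $\Isom(E,F)$ is an open subset of the vector bundle $H=\Hom(F^*,E^*)$. Let $Z$ be its complement. By localization, the ring in question is the cokernel of $G(\tG,Z)\to K(\tG,H)=K(\tG,Y)$. The ideal $\mathfrak a$ clearly vanishes on $\Isom(E,F)$, so we need only show that the image of this map lies in $\mathfrak a$.

Let $\pi:P\to Y$ be the bundle of lines in $F^*$, with tautological line bundle $\Lb$. Let $Z'\subset H\times_YP$ consist of the pairs $(h,\ell)$ with $h(\ell)=0$. Over each locus in $Z$ where $h$ has constant rank, $Z'\to Z$ is a projective bundle. By localization and induction on the rank, $G(\tG,Z')\to G(\tG,Z)$ is surjective.

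Now $Z'$ is a subbundle of the vector bundle $H\times_YP\to P$, with quotient $\Lb^*\otimes E^*$. So the image we want consists of the classes $\pi_*(\xi\cdot\lambda_{-1}(\Lb\otimes E))$ with $\xi\in K(\tG,P)$. The bundle $\Lb^*\otimes F^*$ has a nowhere vanishing section, so $\lambda_{-1}(\Lb\otimes F)=0$. Therefore
$$
\lambda_{-1}(\Lb\otimes E)=\sum_i(-1)^i\bigl(\lambda^i(E)-\lambda^i(F)\bigr)[\Lb]^i,
$$
and the projection formula finishes the proof.
\end{proof}

\section{Graded modules}\label{s.modules}
Here we prove the analogue of Theorem \ref{t.main} for arbitrary graded $S$-modules (Proposition \ref{p.modules}). Write $c=c(G)$ and $e=e(G)$.

Let $B=S/IS$. This is a graded ring with $B_0=\Z$, and the rank is defined on it. It is generated as a ring by finitely many homogeneous elements, whose $|A|$-th powers lie in $\Z$. Hence it is a finitely generated abelian group. Choose $r_a\in S_a$ of rank $n_a$. Passing to dual representations shows that $n_{-a}=n_a$. Let $A'\subset A$ be the subgroup of characters which extend to $\tG$.

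\begin{lemma}\label{l.B}
\begin{enumerate}
\item[(a)] The torsion subgroup $B_a^{\rm tors}$ of $B_a$ consists of the elements of rank $0$. It is annihilated by $n_a^2$, and $B_a=\Z r_a\oplus B_a^{\rm tors}$.
\item[(b)] An element $f=\sum f_a$ of $B$ is annihilated by $J$ if and only if
\begin{equation}\label{e.eigen}
sf_a=\rk(s)f_{a+b}\qquad\text{for all $a,b\in A$ and $s\in S_b$.}
\end{equation}
In this case each $f_a$ has rank $f_0$. The integers $f_0$ which occur form the ideal $e\Z$, and $c\mid e\mid c^3$.
\item[(c)] The integer $n_a$ has the same prime divisors as the order of $a$ in $A/A'$. The order of $A/A'$ is that of the torsion subgroup of $\pi_1(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $u\in B_a$ has rank $0$, then $r_{-a}u=0$ in $B_0=\Z$, so $n_a^2u=r_ar_{-a}u=0$. The other assertions follow.

(b) The ideal $J$ is generated by the elements $s-\rk s$ with $s$ homogeneous, which gives \eqref{e.eigen}. Taking ranks in \eqref{e.eigen} with $s=r_b$ shows that all the $f_a$ have the same rank. Thus $\rk f=|A|f_0$, so the $f_0$ form the ideal $e\Z$. Also, each $n_a$ divides $f_0$, so $c\mid e$.

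Finally, put $f_a=(c^3/n_a)r_a$. The difference of the two sides of \eqref{e.eigen} is then $c^2$ times a homogeneous element of rank $0$, and vanishes by (a). Hence $e\mid c^3$.

(c) If $V$ has degree $a$, its determinant has degree $(\dim V)a$. So the order of $a$ in $A/A'$ divides $n_a$. Suppose a prime $p$ does not divide this order. Take $V\neq0$ of degree $a$, and let $q$ be the largest power of $p$ dividing $\dim V$. Then $\wedge^qV$ has degree $qa$ and dimension prime to $p$. Some tensor power of it, twisted by a character of $\tG$, has degree $a$. So $p\nmid n_a$. The last assertion holds because $A/A'$ is the character group of $C\cap L^{sc}=\ker(L^{sc}\to L)$.
\end{proof}

\begin{prop}\label{p.modules}
For every graded $S$-module $M$, the cokernel of $\phi_M$ is annihilated by $c$ and the kernel by $e$. There is a graded $S$-module $M$ of finite cardinality, with $IM=0$, such that $\ker\phi_M$ contains an element of order $e$.
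\end{prop}

\begin{proof}
If $m\in M_a$, then $n_am$ is congruent modulo $JM$ to $r_{-a}m\in M_0$. So $c$ annihilates the cokernel. Next, choose $f\in B$ with $Jf=0$ and $f_0=e$. If $m\in M_0\cap JM$, then $fm=0$ in the graded $B$-module $M/IM$. The degree $0$ part of this equation says that $em\in IM_0$. So $e$ annihilates the kernel.

Let $g_1,\dots,g_r$ generate $J$, and define $\eta:B\to\Q/\Z$ by $\eta(f)=f_0/e$. By Lemma \ref{l.B}(b), $\eta$ vanishes on the kernel of the map $B\to B^r$ taking $f$ to $(g_1f,\dots,g_rf)$. Since $\Q/\Z$ is injective, there are homomorphisms $\eta_i:B\to\Q/\Z$ with $\eta(f)=\sum\eta_i(g_if)$. As $B$ is finitely generated, all the $\eta_i$ lie in
$$
M=\Hom_{\Z}(B,\tfrac1h\Z/\Z)
$$
for some $h>0$. This is a finite $B$-module, graded by letting $M_a$ be the dual of $B_{-a}$. The element $\eta=\sum g_i\eta_i$ lies in $M_0\cap JM$ and has order $e$.
\end{proof}

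We will need one explicit case. Let $S(a)$ be the graded module with $S(a)_b=S_{a+b}$, and let $D$ be an abelian group. For $M=S(a)\otimes D$, the map $\phi_M$ is $\rk\otimes1:B_a\otimes D\to D$. By Lemma \ref{l.B}(a),
\begin{equation}\label{e.free}
\coker\phi_M=D/n_aD,\qquad \ker\phi_M\simeq D[n_a]\oplus(B_a^{\rm tors}\otimes D),
\end{equation}
where $D[n_a]$ is the subgroup annihilated by $n_a$.

\section{Proofs of Theorems \ref{t.main} and \ref{t.proj}}
We first show that the finite module of Proposition \ref{p.modules} can be detected on a variety. The periodicity used in the proof is a form of the $p$-adic continuity of Adams operations (cf.~\cite{AtTa:69}).

\begin{prop}\label{p.realize}
Let $M$ be a graded $S$-module of finite cardinality with $IM=0$. There are a smooth quasi-projective $G$-variety $X$ and a map of graded $S$-modules $\iota:M\to K(\tG,X)$ such that the induced map $M_0\to K(G,X)/IK(G,X)$ is injective.
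\end{prop}

\begin{proof}
Since $S$ is Noetherian, $M$ has a finite presentation with generators $m_j$ of degree $a_j$ and relations $\sum_js_{hj}m_j=0$ of degree $b_h$. Write $s_{hj}=[U_{hj}]-[U'_{hj}]$, where $U_{hj}$ and $U'_{hj}$ are representations of degree $b_h-a_j$.

{\em Step 1: choice of representations.} Let $p$ be a prime dividing $|M|$. Let $\m$ be the maximal ideal $pS+J$, and let $N=M_\m$. The finite module $N$ is annihilated by some $\m^n$ with $n\ge1$. Put $\bar S=S/\m^n$, a finite local ring with residue field $\Z/p$.

We claim that there is a power $q$ of $p$ such that, for each $U$ among the $U_{hj}$ and $U'_{hj}$, the Adams operations satisfy
\begin{equation}\label{e.adams}
\psi^i(U)=[U]\ \text{ in }\bar S\qquad\text{for all $i\ge1$ with }i\equiv1\pmod q.
\end{equation}
Let $d=\dim U$, and let $\Gamma$ be the companion matrix over $\bar S$ of the polynomial $\sum(-1)^i\lambda^i(U)t^{d-i}$. By Newton's identities, $\psi^i(U)$ is the trace of $\Gamma^i$. The polynomial is $(t-1)^d$ modulo $\m$, so $\Gamma$ is unipotent modulo $\m$. The matrices congruent to the identity modulo $\m$ form a finite $p$-group. Hence the order of $\Gamma$ is a power of $p$, and the claim follows.

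The ring $\bar S[t]/(1-t^q)$ is finite and local, with maximal ideal $(\m,1-t)$. For any representation $V\ne0$, the polynomial $\lambda_{-t}(V)$ lies in this ideal, so it is nilpotent in this ring. Let $V_j$ be the sum of a large number of copies of a nonzero representation of degree $a_j$. Then
\begin{equation}\label{e.divides}
1-t^q\ \text{ divides }\ \lambda_{-t}(V_j)\ \text{ in }\bar S[t].
\end{equation}
We take enough copies that this holds for all the primes $p$ dividing $|M|$ at once. Let $\rho_j=\dim V_j$.

{\em Step 2: the variety.} Let $Y=\prod_j\Gr(\rho_j,V_j\oplus V_j)$, with tautological subbundles $E_j$, and put $\xi_j=[E_j]-[V_j]$. The bundles
$$
F_h=\bigoplus_j(U_{hj}\otimes E_j)\oplus(U'_{hj}\otimes V_j),\qquad
F'_h=\bigoplus_j(U_{hj}\otimes V_j)\oplus(U'_{hj}\otimes E_j)
$$
have the same rank and the same degree $b_h$, and $[F_h]-[F'_h]=\sum_js_{hj}\xi_j$. Let $X$ be the fiber product over $Y$ of the varieties $\Isom(F_h,F'_h)$. It is smooth, irreducible and quasi-projective. The group $C$ acts trivially on $Y$ and on each $\Hom(F_h,F'_h)$, so $X$ is a $G$-variety. On $X$ we have $\sum_js_{hj}\xi_j=0$. Hence $m_j\mapsto\xi_j$ defines a graded map $\iota:M\to K(\tG,X)$.

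{\em Step 3: mapping back to $N$.} Fix $p$ as in Step 1, and continue to write $m_j$ for the image of $m_j$ in $N$. Make $\bar S\oplus N$ an $S$-algebra in which $N$ is an ideal of square zero. Put
$$
\gamma(t)=\frac{t}{1-t^q}=t+t^{q+1}+t^{2q+1}+\cdots.
$$
By \eqref{e.divides}, the two series $\lambda_{-t}(V_j)(1\mp m_j\gamma(t))$ are polynomials of degree at most $\rho_j$ with constant term $1$. Their product is $\lambda_{-t}(V_j\oplus V_j)$. Lemma \ref{l.grass} therefore gives a map of $S$-algebras $\theta:K(\tG,Y)\to\bar S\oplus N$ with
$$
\theta(\lambda_{-t}(\xi_j))=1-m_j\gamma(t).
$$
In particular, $\theta(\xi_j)=m_j$.

Let $U$ be as in \eqref{e.adams}, and write formally $\lambda_{-t}(U)=\prod_l(1-u_lt)$. By the splitting principle, $\lambda_{-t}([U]\xi_j)=\prod_l\lambda_{-u_lt}(\xi_j)$. Since $N^2=0$, applying $\theta$ gives
$$
\theta(\lambda_{-t}([U]\xi_j))
=1-m_j\sum_{i\equiv1\,(q)}\psi^i(U)t^i
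=1-[U]m_j\gamma(t).
$$
As $\lambda_{-t}$ takes sums to products, it follows that
$$
\theta\bigl(\lambda_{-t}([F_h]-[F'_h])\bigr)=1-\Bigl(\sum_js_{hj}m_j\Bigr)\gamma(t)=1.
$$
Thus $\theta(\lambda^i(F_h))=\theta(\lambda^i(F'_h))$ for all $h$ and $i$. By Lemma \ref{l.isom}, $\theta$ factors through $K(\tG,X)$. Projecting to $N$, we obtain an $S$-linear map $K(\tG,X)\to N$ whose composition with $\iota$ is the localization map $M\to M_\m$.

{\em Step 4: injectivity.} Suppose that $m\in M_0$ and $\iota(m)\in IK(G,X)$. Since $IN=0$, Step 3 shows that $m$ vanishes in $M_\m$. So $sm=0$ for some $s\in S$ of rank prime to $p$. Since $m$ is homogeneous, it is annihilated by every homogeneous component of $s$. One of these components, say $s_a$, has rank prime to $p$. The element $s_a^{|A|}$ lies in $R$, so it acts on $M$ as multiplication by its rank. Hence the order of $m$ is prime to $p$. This holds for every $p$ dividing $|M|$, so $m=0$.
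\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Part (a) is Proposition \ref{p.modules} applied to $G(\tG,X)$, and part (c) is contained in Lemma \ref{l.B}.

For (b), choose for each $a\in A$ a representation $W_a$ of degree $a$ and dimension at least $2$. Let $X_0=\prod_a\Pro(W_a)$. By the projective bundle theorem, $K(\tG,X_0)$ has a homogeneous $S$-basis containing elements of every degree. So every $S(a)$ is a direct summand, and by \eqref{e.free} the cokernel of $\phi_{X_0}$ has exponent $c(G)$.

Now let $M$ be the finite module of Proposition \ref{p.modules}, and let $\eta\in M_0\cap JM$ have order $e(G)$. Take $X$ and $\iota$ as in Proposition \ref{p.realize}. The class of $\iota(\eta)$ in $K(G,X)/IK(G,X)$ has order $e(G)$. It lies in the kernel of $\phi_X$, since $\iota(\eta)\in JK(\tG,X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.proj}]
Lemma \ref{l.B}(a) gives $e'(G)\mid c(G)^2$. We use the well-known isomorphism
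\begin{equation}\label{e.bb}
K_i(T,X)\simeq R(T)\otimes K_i(X^T),
\end{equation}
and recall its construction in order to see that it is $S$-linear and graded. By \cite{BB:73} and \cite{BB:76}, $X$ is filtered by closed $T$-stable subsets $Y_j$ such that $Y_j-Y_{j-1}$ retracts onto a component $Z_j$ of the smooth scheme $X^T$. Locally on $Z_j$, the retraction is a $T$-equivariant vector bundle. By homotopy invariance and localization,
$$
G_i(T,Y_j-Y_{j-1})\simeq K_i(T,Z_j)=R(T)\otimes K_i(Z_j).
$$
Pull back a class from $Z_j$ to the closure in $Y_j\times Z_j$ of the graph of the retraction, and push it forward to $Y_j$. This splits the restriction map from $Y_j$ to $Y_j-Y_{j-1}$ for all $i$. The localization sequences then give \eqref{e.bb}. All the maps used are $S$-linear and preserve degrees.

Since $\chi$ splits the inclusion $S\to R(T)$, Proposition \ref{p.merk}(a) shows that $K_i(\tG,X)$ is a graded summand of $K_i(T,X)$. Next, choose a graded surjection onto $R(T)$ from a finite sum of modules $S(a)$. It has a section because $R(T)$ is free, and the degree $0$ component of a section is again a section. Hence $K_i(\tG,X)$ is a graded summand of a sum of modules $S(a)\otimes K_i(X^T)$. The upper bounds now follow from \eqref{e.free}.

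For sharpness, let $\Sigma$ be an elliptic curve having a point of order $c(G)$; in positive characteristic an ordinary curve will do. Let $G$ act trivially on $\Sigma$. The map $S\otimes K(\Sigma)\to K(\tG,\Sigma)$ is an isomorphism, since by Proposition \ref{p.merk}(a) it becomes one after tensoring with the free module $R(T)$. So each $S(a)\otimes K(\Sigma)$ is a summand of $K(\tG,\Sigma\times X_0)$. The group $K(\Sigma)\simeq\Z^2\oplus\Sigma(k)$ has a summand $\Z$ and an element of order $c(G)$. By \eqref{e.free}, both exponents are attained on $\Sigma\times X_0$.
\end{proof}

\section{Proof of Theorem \ref{t.table}}
In this section $G$ is semisimple, so $S$ is a polynomial ring whose variables are classes of homogeneous representations. We fix a prime $p$ and tensor all rings with $\Z_{(p)}$. Put $\tau=v_p(c(G))$ and $\epsilon=v_p(e(G))$, so that $\tau\le\epsilon\le3\tau$.

We may assume that $A$ is a $p$-group. Indeed, write $A=A_p\oplus A''$, where $A_p$ is the $p$-primary part. For $a\in A''$, Lemma \ref{l.B} shows that $B_a$ is free on an element $u_a$ of rank $1$, and $u_au_b=u_{a+b}$. So $B=B'\otimes\Z[A'']$, where $B'=\bigoplus_{a\in A_p}B_a$. The ring $B'\simeq B/(u_a-1)_{a\in A''}$ is the ring $B$ attached to the grading of $S$ by $A/A''$. The solutions of \eqref{e.eigen} in $B$ are the elements $f'\otimes\sum u_a$ with $f'$ a solution in $B'$. Thus passing to $A/A''$ does not change the $p$-parts of our three invariants.

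Variables of degree $0$ become scalars in $B$, and we discard them. We rescale each remaining variable $x$ so that its rank is a power $p^{w(x)}$. We call $w(x)$ the {\em weight} of $x$, and extend $w$ additively to monomials. The {\em factors} of a monomial are the variables occurring in it, counted with multiplicity. Let $P_a$ be the set of monomials of degree $a$. Then $B_a$ is the $\Z_{(p)}$-module generated by $P_a$ with relations
\begin{equation}\label{e.pres}
uv=p^{w(v)}u\qquad(u\in P_a,\ v\in P_0).
\end{equation}
The number $\nu(a)=v_p(n_a)$ is the least weight occurring in $P_a$, and $\tau=\max\nu(a)$. We now give one method for bounding $\epsilon$ from above and one for bounding it from below.

\medskip

{\em Upper bounds.} For $u,u'\in P_a$ of weight at most $N$, write $u\sim_Nu'$ if $p^{N-w(u)}u=p^{N-w(u')}u'$ in $B$. This relation is transitive and persists when $N$ increases. It implies $uv\sim_{N+w(v)}u'v$ for every monomial $v$. Take $r\in P_{-a}$ of least weight, and apply \eqref{e.pres} to $uu'r$ in two ways. This gives
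\begin{equation}\label{e.sim}
u\sim_Nu'\qquad\text{for }N=w(u)+w(u')+\nu(a).
\end{equation}
Suppose that we have monomials $m_a\in P_a$ of weight at most $N$ such that
\begin{equation}\label{e.coherent}
g\,m_a\sim_{N+w(g)}m_b\qquad\text{whenever $g$ is a variable of degree $b-a$.}
\end{equation}
Then the elements $f_a=p^{N-w(m_a)}m_a$ satisfy \eqref{e.eigen}, so $\epsilon\le N$. Let $d=\gcd(m_a,m_b)$. Applying \eqref{e.sim} to $gm_a/d$ and $m_b/d$, and multiplying by $d$, we see that \eqref{e.coherent} holds for the pair $a,b$ provided that
\begin{equation}\label{e.lcm}
w(\lcm(m_a,m_b))+\nu(\deg(m_b/d))\le N.
\end{equation}

{\em Lower bounds.} Call a subset $U\subset P_a$ {\em $N$-isolated} if $w(uv)\ge N$ whenever $u\in P_a$, $v\in P_0$, and exactly one of $u$ and $uv$ lies in $U$. In this case \eqref{e.pres} shows that there is a linear map $\ell_U:B_a\to\Z/p^N$ taking a monomial $u$ to $p^{w(u)}$ if $u\in U$, and to $0$ otherwise.

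Choose a solution of \eqref{e.eigen} with $f_0=p^\epsilon$. Represent each $f_a$ by a polynomial $\sum_{u\in P_a}\kappa_uu$, using the constant $p^\epsilon$ for $f_0$. For $U\subset P_a$, put
$$
\mu(U)=\sum_{u\in U}\kappa_up^{w(u)}.
$$
Then $\mu$ is additive and $\mu(P_a)=\rk f_a=p^\epsilon$. Monomials of weight at least $N$ do not contribute to $\mu$ modulo $p^N$. For a variable $x$, let $U/x=\{u:xu\in U\}$. If $U$ is $N$-isolated, applying $\ell_U$ to \eqref{e.eigen} gives
\begin{equation}\label{e.mu}
\mu(U)\equiv\mu(U/x)\pmod{p^{N-w(x)}}.
\end{equation}
When $x$ itself has degree $a$, the right side is $p^\epsilon$ if $x\in U$, and $0$ otherwise.

Isolated sets also detect torsion. Suppose that $u\in U$ and $u'\in P_a-U$, with $w(u')\le w(u)$. Then $u-p^{w(u)-w(u')}u'$ has rank $0$, and applying $\ell_U$ shows that its order is at least $p^{N-w(u)}$. We call it the torsion element of the pair $(u,u')$.

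\begin{lemma}\label{l.two}
Suppose $|A|=2$. If there is only one variable, then $\epsilon=\tau$ and $B$ is torsion-free. Otherwise $\epsilon=2\tau$ and $B$ has an element of order $2^{2\tau}$.
\end{lemma}

\begin{proof}
Let $x$ be a variable of weight $\tau$. If it is the only variable, then $B=\Z_{(2)}[x]/(x^2-4^\tau)$, and $f=2^\tau+x$ satisfies \eqref{e.eigen}. In general the monomials $1,x$ satisfy \eqref{e.lcm} with $N=2\tau$. If $y$ is a second variable, then $U=\{y\}$ is $(w(y)+2\tau)$-isolated. Applying \eqref{e.mu} with $x$ and with $y$ gives $0\equiv\mu(U)\equiv2^\epsilon\pmod{2^{2\tau}}$. The pair $(y,x)$ gives the torsion element.
\end{proof}

\begin{lemma}\label{l.odd}
Suppose that $p$ is odd and $A=\Z/p^s$ with $s\ge1$. Call a variable primitive if its degree is prime to $p$. Assume that primitive variables have weight at least $\tau$, and that there are variables $x$ and $y$ of weight $\tau$ and degrees $1$ and $2$. Then $\epsilon=3\tau$ and $B$ has an element of order $p^{2\tau}$.
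\end{lemma}

\begin{proof}
For $a=1,2$, let $U_a\subset P_a$ consist of the monomials with exactly two primitive factors. A monomial in $P_a$ has at least one primitive factor, while a monomial in $P_0$ has none or at least two. Hence $U_a$ is $4\tau$-isolated. Modulo $p^{3\tau}$, \eqref{e.mu} gives
$$
\mu(U_1)\equiv\mu(U_1/x)=0,\qquad \mu(U_2/x)\equiv\mu(U_2)\equiv\mu(U_2/y)=0.
$$
The set $U_2/x$ consists of the monomials in $P_1$ with one primitive factor. The monomials in $P_1$ outside $U_1$ and $U_2/x$ have weight at least $3\tau$. So $p^\epsilon=\mu(P_1)\equiv0$. The set $U_2$ and the pair $(x^2,y)$ give the torsion element.
\end{proof}

\begin{lemma}\label{l.four}
Suppose $|A|=4$. Assume that there are variables $x,y,z$ of the three nonzero degrees, each of least weight among the monomials of its degree. Assume also that $\beta=\deg z$ has order $2$, and that $w(x)=w(y)=\tau$ and $w(z)=\sigma$. Then $\epsilon=2\tau+\sigma$ and $B$ has an element of order $2^{2\tau}$.
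\end{lemma}

\begin{proof}
The monomials $1,x,z,xz$ satisfy \eqref{e.lcm} with $N=2\tau+\sigma$, which gives the upper bound.

Call a variable odd if its degree is not $\beta$. Odd variables have weight at least $\tau$, and all variables have weight at least $\sigma$. A monomial has an even number of odd factors if and only if its degree is $0$ or $\beta$.

Let $U\subset P_{\deg y}$ consist of the monomials with exactly one odd factor, that factor having the degree of $x$. These have weight at least $\tau+\sigma$, so $U$ is $(3\tau+\sigma)$-isolated. Let $U'\subset P_\beta$ consist of the monomials which are products of two odd variables. A nonconstant monomial in $P_0$ has at least two factors, so $U'$ is $(2\tau+2\sigma)$-isolated. Modulo $2^{2\tau+\sigma}$ we obtain
$$
\mu(U')\equiv\mu(U'/z)=0,\qquad \mu(U/x)\equiv\mu(U)\equiv\mu(U/y)=0.
$$
The set $U/x$ consists of the monomials in $P_\beta$ with no odd factor. The monomials in $P_\beta$ outside $U'$ and $U/x$ have weight at least $2\tau+\sigma$. So $2^\epsilon=\mu(P_\beta)\equiv0$. The set $U$ and the pair $(xz,y)$ give the torsion element.
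\end{proof}

Consider now $G=\SL(n)/\mu_{p^s}$ with $s\ge1$, so that $A=\Z/p^s$. The variables $x_i$ are the exterior powers of the standard representation. They have degree $i$ and dimension $\binom ni=\frac ni\binom{n-1}{i-1}$. Hence $w(x_i)\ge v_p(n)-v_p(i)$, and by Lucas's theorem equality holds for $0<i<p^s$. A monomial of degree $a\ne0$ has a factor $x_i$ with $v_p(i)\le v_p(a)$. Therefore
\begin{equation}\label{e.typeA}
\tau=v_p(n),\qquad \nu(a)=w(x_a)=\tau-v_p(a)\quad(0<a<p^s).
\end{equation}

\begin{lemma}\label{l.eight}
Let $p=2$ and $G=\SL(n)/\mu_{2^s}$ with $s\ge3$. Then $\epsilon=\min(3\tau,4\tau-4)$ and $B$ has an element of order $2^{2\tau}$.
\end{lemma}

\begin{proof}
The upper bound needs proof only for $s=\tau=3$, where we must show that $\epsilon\le8$. For $0\le a<8$, let $m_a$ be the divisor of $x_1x_2x_4$ of degree $a$. Since $x_1x_2x_4$ has weight $6$, \eqref{e.lcm} holds with $N=8$ unless $a$ is even and $b$ is odd. In that case the variable $g$ in \eqref{e.coherent} has weight at least $3$. Put $x_0=1$. For even $a$ we have $m_a\sim_7x_a$: the two are equal unless $a=6$, and then \eqref{e.sim} applies. Using \eqref{e.sim} twice more, we get
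$$
gm_a\ \sim_{7+w(g)}\ gx_a\ \sim_{8+w(g)}\ x_b\ \sim_{11}\ x_1x_{b-1}\ \sim_{10}\ x_1m_{b-1}=m_b.
$$
So \eqref{e.coherent} holds with $N=8$.

For the lower bound, all congruences are modulo $2^{\min(3\tau,4\tau-4)}$. Say that $x_i$ has type $v_2(i)$. A variable of type $j$ has weight at least $\tau-j$. If $j$ is the least type of a factor of $v\in P_0$, then $v$ has at least two factors of type $j$, so $w(v)\ge2(\tau-j)$.

For odd $a,d\in A$, let $P_a^d\subset P_a$ consist of the monomials with exactly one factor of type $0$, that factor having degree $d$. The remaining monomials of odd degree have weight at least $3\tau$, so $2^\epsilon\equiv\sum_d\mu(P_1^d)$. If $0<b<2^s$ is even, then $P^d_{d+b}$ is $(3\tau+\nu(b))$-isolated, and $P^d_{d+b}/x_b=P^d_d$. By \eqref{e.mu}, the residue of $\mu(P_a^d)$ does not depend on $a$. It therefore suffices to show that $\mu(P^d_{d+4})\equiv0$.

Let $U\subset P^d_{d+6}$ consist of the monomials with exactly one factor of type $1$, that factor having degree $2$. Such a monomial also has a factor of type $2$, so its weight is at least $3\tau-3$. If $v\in P_0$ has no factor of type at most $1$, then multiplication by $v$ does not affect membership in $U$. Otherwise $w(v)\ge2\tau-2$, and no multiple of $v$ lies in $U$. So $U$ is $(5\tau-5)$-isolated. Since $U/x_6$ is empty, \eqref{e.mu} gives $\mu(U/x_2)\equiv\mu(U)\equiv0$. Here $U/x_2$ consists of the monomials in $P^d_{d+4}$ with no factor of type $1$.

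Let $U'\subset P^d_{d+4}$ consist of the monomials with exactly two factors of type $1$ and none of type $2$. These have weight at least $3\tau-2$. If $v\in P_0$ has no factor of type at most $2$, then multiplication by $v$ does not affect membership in $U'$. Otherwise $w(v)\ge2\tau-4$, and no multiple $uv$ lies in $U'$. Indeed, if $uv\in U'$, then $v$ would contain both factors of type $1$ and not the factor of type $0$, so $\deg u$ would be $d$ rather than $d+4$ modulo $8$. Thus $U'$ is $(5\tau-6)$-isolated. Since $U'/x_4$ is empty, $\mu(U')\equiv0$.

Every monomial in $P^d_{d+4}$ has an even number of factors of type $1$. If it lies outside $U/x_2$ and $U'$, it has two factors of type $1$ and a further factor of type $1$ or $2$. Its weight is then at least $4\tau-4$. Hence $\mu(P^d_{d+4})\equiv0$, as required. The set $P^1_3$ and the pair $(x_1x_2,x_3)$ give the torsion element.
\end{proof}

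\begin{proof}[Proof of Theorem \ref{t.table}]
For $\SL(n)/\mu_m$ and a prime $p\mid m$, put $s=v_p(m)$. Then \eqref{e.typeA} gives $\tau=v_p(n)$. If $p$ is odd, Lemma \ref{l.odd} gives $\epsilon=3\tau$. Let $p=2$. If $s=1$, then $x_1$ and $x_{n-1}$ are distinct variables, and Lemma \ref{l.two} gives $\epsilon=2\tau$. If $s=2$, Lemma \ref{l.four} applies to $x_1,x_3,x_2$ and gives $\epsilon=3\tau-1$. If $s\ge3$, Lemma \ref{l.eight} gives $\epsilon=3\tau-1$ for $\tau=3$, and $\epsilon=3\tau$ for $\tau>3$.

For the other classical groups we take as variables the usual exterior powers and spin representations. Note that $v_2\binom{2l}{i}\ge v_2(2l)$ for odd $i$, and that $v_2(2l)\le l-1$ for $l\ge3$. For $E_6$ and $E_7$ we take the fundamental Weyl modules. When $|A|=2$, the variables of nonzero degree have the following dimensions:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{ll}
\SO(2l+1): & 2^l;\\
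\PSp(2l): & \binom{2l}{i}\ \text{ for odd } i\le l;\\
\SO(2l): & 2^{l-1},\ 2^{l-1};\\
\HSpin(2l): & 2^{l-1},\ \text{ and }\binom{2l}{i}\ \text{ for odd } i\le l-2;\\
E_7: & 56,\ 912,\ 27664.
\end{array}
$$
In each case $\tau$ is the least $2$-adic valuation in the list, and Lemma \ref{l.two} applies. For $\PSO(2l)$, apply Lemma \ref{l.four} with $x,y$ the half-spin representations and $z$ the vector representation. Here $\tau=l-1$ and $\sigma=v_2(2l)$. For $E_6$, each nonzero degree contains two variables, of dimensions $27$ and $351=27\cdot13$, and Lemma \ref{l.odd} applies with $\tau=3$.

In all cases except $\SO(2l+1)$, the lemmas provide an element of order $p^{2\tau}$ in $B$ for each $p$, so $e'(G)=c(G)^2$. For $\SO(2l+1)$ the ring $B$ is torsion-free, so $e'(G)=c(G)$.
\end{proof}

\begin{remark}
We have evaluated the invariants in closed form only for almost simple groups, and one should not expect such a table for all semisimple groups. For example, if $G=\SL(2)^r/C$, then the kernel of $(\Z/2)^r\to A$ is an arbitrary binary linear code, and $\log_2c(G)$ is its covering radius.
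\end{remark}

\begin{example}\label{x.pgl3}
Let $G=\PGL(3)$, as in the introduction. If $x$ and $y$ are the classes of the standard representation of $\SL(3)$ and its dual, then with integer coefficients
$$
B=\Z[x,y]/\langle xy-9,\ x^3-27,\ y^3-27\rangle.
$$
The torsion subgroups of $B_1$ and $B_2$ are generated by $y^2-3x$ and $x^2-3y$. Each has order $9$, by Lemma \ref{l.B}(a), the proof of Lemma \ref{l.odd}, and the symmetry between $x$ and $y$. Since $K(\SL(3),\Pro^2)=S\oplus S(1)\oplus S(2)$, formula \eqref{e.free} shows that $\phi_{\Pro^2}$ has cokernel $(\Z/3)^2$ and kernel $(\Z/9)^2$. No smooth projective variety gives a kernel of larger exponent. However, $e(G)=27$, so on some smooth quasi-projective variety the kernel contains an element of order $27$.
\end{example}

\begin{thebibliography}{MNZ15}

\bibitem[AT69]{AtTa:69}
M.~F. Atiyah and D.~O. Tall, \emph{Group representations, $\lambda$-rings and the $J$-homomorphism}, Topology \textbf{8} (1969), 253--297.

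\bibitem[BDZ17]{BDZ:17}
S.~Baek, R.~Devyatov, and K.~Zainoulline, \emph{The $K$-theory of versal flags and cohomological invariants of degree $3$}, Doc. Math. \textbf{22} (2017); arXiv:1612.07278.

\bibitem[BB73]{BB:73}
A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. (2) \textbf{98} (1973), 480--497.

\bibitem[BB76]{BB:76}
A.~Bia{\l}ynicki-Birula, \emph{Some properties of the decompositions of algebraic varieties determined by actions of a torus}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{24} (1976), 667--674.

\bibitem[GZ12]{GiZa:12}
S.~Gille and K.~Zainoulline, \emph{Equivariant pretheories and invariants of torsors}, Transform. Groups \textbf{17} (2012); arXiv:1007.3780.

\bibitem[Gra08]{Gra:08}
W.~Graham, \emph{The forgetful map in rational $K$-theory}, Pacific J. Math. \textbf{236} (2008), 45--55.

\bibitem[Kri17]{Kri:17}
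A.~Krishna, \emph{Equivariant $K$-theory and higher Chow groups of schemes}, Proc. Lond. Math. Soc. (3) \textbf{114} (2017); arXiv:0906.3109.

\bibitem[Mer96]{Mer:96}
A.~S. Merkurjev, \emph{Maximal indexes of Tits algebras}, Doc. Math. \textbf{1} (1996), 229--243.

\bibitem[Mer97]{Mer:97}
A.~S. Merkurjev, \emph{Comparison of the equivariant and the standard $K$-theory of algebraic varieties}, Algebra i Analiz \textbf{9} (1997), no.~4, 175--214; translation in St. Petersburg Math. J. \textbf{9} (1998), 815--850.

\bibitem[Mer05]{Mer:05}
A.~S. Merkurjev, \emph{Equivariant $K$-theory}, Handbook of $K$-theory, Springer, Berlin, 2005, pp.~925--954.

\bibitem[MNZ15]{MNZ:15}
A.~Merkurjev, A.~Neshitov, and K.~Zainoulline, \emph{Invariants of degree $3$ and torsion in the Chow group of a versal flag}, Compos. Math. \textbf{151} (2015); arXiv:1312.0842.

\bibitem[Pan94]{Pan:94}
I.~A. Panin, \emph{On the algebraic $K$-theory of twisted flag varieties}, $K$-Theory \textbf{8} (1994), 541--585.

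\bibitem[Ste75]{Ste:75}
R.~Steinberg, \emph{On a theorem of Pittie}, Topology \textbf{14} (1975), 173--177.

\bibitem[Tho87]{Tho:87}
R.~W. Thomason, \emph{Algebraic $K$-theory of group scheme actions}, Algebraic topology and algebraic $K$-theory, Ann. of Math. Stud., vol.~113, Princeton Univ. Press, 1987, pp.~539--563.

\end{thebibliography}

\end{document}
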